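\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}
\def\sL{\mathscr L}\def\sA{\mathscr A}\def\sF{\mathscr F}
\def\dif{{\rm d}}\def\e{{\rm e}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Strong well-posedness of Tanaka's equation]{Strong well-posedness of Tanaka's SDE for the Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider Tanaka's jump SDE for the velocity of a particle in a three-dimensional, spatially homogeneous Boltzmann gas. Its coefficient depends on a parametrization of the collisions which cannot be continuous, and the equation is usually solved only in law. We prove that with polar coordinates it has a pathwise unique strong solution for every initial distribution of finite energy. The result covers Maxwellian molecules and all inverse power forces $r^{-s}$ with $s>3$, without angular cutoff. The proof rests on a Krylov type estimate which may diverge logarithmically, but always with a constant below the critical one. We also show that pathwise uniqueness can fail, even at equilibrium, after a H\"older continuous change of the parametrization.
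\end{abstract}

\maketitle

\section{Introduction}

Let $f_t$ be the distribution of velocities at time $t$ in a spatially homogeneous dilute gas. In weak form, the Boltzmann equation states that for every Lipschitz function $g$ on $\R^3$,
\begin{align}\label{bol}
\int g\,\dif f_t=\int g\,\dif f_0+\int_0^t\!\!\int\sL_sg\,\dif f_s\,\dif s,
\end{align}
where
\begin{align*}
\sL_tg(x)&:=\int_{\R^3}\!\int_0^{2\pi}\!\!\!\int_0^\pi\big[g(x+a(x-v,\theta,\varphi))-g(x)\big]|x-v|^\gamma\beta(\theta)\,\dif\theta\,\dif\varphi\,f_t(\dif v),\\
a(w,\theta,\varphi)&:=-\frac{1-\cos\theta}{2}\,w+\frac{\sin\theta}{2}\,\Gamma(w,\varphi).
\end{align*}
Here $\varphi\mapsto\Gamma(w,\varphi)$ runs once, at constant speed, through the circle $\{y\perp w:|y|=|w|\}$. We call $\Gamma$ a \emph{frame}. For a repulsive force $r^{-s}$ one has $\gamma=(s-5)/(s-1)$ and $\beta(\theta)\sim\kappa\theta^{-1-\nu}$ as $\theta\to0$, with $\nu=2/(s-1)$; see \cite{Vi}. The case $\gamma=0$ is that of Maxwellian molecules.

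In 1978, Tanaka \cite{Ta} described the velocity of a Maxwellian molecule by a stochastic differential equation. For general $\gamma$ and $\nu<1$, his equation reads
\begin{align}\label{sde}
X_t=X_0+\int_0^t\!\!\int a(X_{s-}-v,\theta,\varphi)1_{\{r\leq|X_{s-}-v|^\gamma\}}N(\dif s,\dif v,\dif\theta,\dif\varphi,\dif r),
\end{align}
where $N$ is a Poisson random measure on $\R_+\times\R^3\times(0,\pi]\times[0,2\pi)\times\R_+$ with intensity $\dif s\,f_s(\dif v)\beta(\theta)\dif\theta\,\dif\varphi\,\dif r$. A solution such that $X_t$ has law $f_t$ for every $t$ is called a \emph{Boltzmann process}.

The operator $\sL_t$ does not depend on the frame, but SDE \eqref{sde} does. Since the two-sphere carries no continuous unit tangent field, no frame is continuous. Tanaka got around this difficulty by showing that $\Gamma(w,\cdot)$ and $\Gamma(w',\cdot+\varphi_0)$ are $O(|w-w'|)$ apart for a suitable angle $\varphi_0(w,w')$. Shifting $\varphi$ by a predictable angle preserves the law of $N$, and in this way he obtained existence and uniqueness in law. His device underlies the uniqueness theorems for \eqref{bol} of Fournier and Gu\'erin \cite{FG}, Fournier and Mouhot \cite{FMo} and Xu \cite{Xu}. Weak solutions of \eqref{sde} for hard and moderately soft potentials were constructed by Fournier \cite{Fo}, and the recent work \cite{FMi} uses the corresponding martingale problem.

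Tanaka's device changes the driving noise, so it does not tell whether $X$ is a function of $(X_0,N)$. To our knowledge this question has not been decided, even for Maxwellian molecules. The closest result we know is due to Liu, Xu and Zhang \cite{LXZ}, who prove a pathwise uniqueness statement for Kac's $N$-particle system with moderately soft potentials and data of finite Fisher information.

Our main aim is to give a positive answer for the classical frame of polar coordinates, with no regularity assumption on $f_0$; see Theorems \ref{main1} and \ref{main2}. We also show in Theorem \ref{main3} that the answer depends on the frame, so the usual convention of fixing an arbitrary measurable one is not sufficient.

Let us explain the method. As in Kurtz \cite{Ku1} and Song and Xie \cite{SX}, we separate the jumps made by both of two solutions from those made by only one. As in \cite{SX}, we control a singular Lipschitz constant by a Krylov type estimate. We measure the distance between the solutions by a logarithmic functional of the kind used by Crippa and De Lellis \cite{CD}.

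The difficulty is that the problem is critical. Let $\rho(w)$ be the distance from $w$ to the polar axis. The quantity to be integrated in time is roughly $\int\rho(X_t-v)^{-\nu}f_t(\dif v)$. When $f_0$ consists of two beams along the axis, scaling suggests that it is of order $1/t$, so no Gronwall argument is available. Instead we compare two growth rates: that of the logarithmic distance between two solutions, and that of $\log\rho$ between a solution and an independent particle of the gas. Near the axis both are expressed by the same explicit function. The second rate is strictly larger, because the particle of the gas also moves. This strict inequality gives uniqueness.

Section 2 contains the statements and Section 3 the tools. In Section 4 we estimate the generators of one and of two particles. The theorems are proved in Section 5.

We identify $\R^3$ with $\C\times\R$ and write $w=(\bar w,w_3)$, so that the bar denotes the horizontal part. We set $\rho(w):=|\bar w|$ and $\<x\>:=1+|x|$. The positive constants $c,C$ may vary from line to line, and $A\preceq B$ stands for $A\leq CB$.

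\section{Statement of main results}

The following assumption is in force throughout.

\begin{enumerate}
\item[{\bf (H$^\beta$)}] $\nu\in(0,1)$, $\gamma\in(-\nu,1]$, and $\beta:(0,\pi]\to\R_+$ is a Borel function such that $\theta^{1+\nu}\beta(\theta)$ is bounded and tends to some $\kappa>0$ as $\theta\to0$.
\end{enumerate}

It holds for all forces $r^{-s}$ with $s>3$. A \emph{weak solution} of \eqref{bol} is a measurable family $(f_t)_{t\geq0}$ of probability measures with finite second moment which satisfies \eqref{bol} and conserves momentum and energy. Since $|a(w,\theta,\varphi)|=|w|\sin(\theta/2)$, all terms in \eqref{bol} are finite and $t\mapsto f_t$ is weakly continuous. We shall often assume:

\begin{enumerate}
\item[{\bf (H$^f$)}] $(f_t)$ is a weak solution of \eqref{bol} and $f_0$ is not a Dirac mass.
\end{enumerate}

By the conservation laws, no $f_t$ is then a Dirac mass. Unless otherwise stated, $\Gamma$ is the \emph{polar frame}
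\begin{align}\label{frame}
\Gamma(w,\varphi):=\big(u(w)\zeta(w,\varphi),\,-\rho(w)\cos\varphi\big),\qquad\zeta(w,\varphi):=w_3\cos\varphi+i|w|\sin\varphi,
\end{align}
where $u(w):=\bar w/|\bar w|$, and $u(w):=1$ if $\bar w=0$. Thus $\varphi$ is measured from the meridian through $w$.

A \emph{solution} of \eqref{sde} is a c\`adl\`ag adapted process on a filtered space satisfying the usual conditions, on which $N$ is an $(\sF_t)$-Poisson measure. It is \emph{strong} if it is adapted to the augmented filtration of $(X_0,N)$.

\begin{theorem}\label{main1}
Assume {\bf (H$^f$)}. Then any two solutions of SDE \eqref{sde} with the same Poisson measure and the same initial value are indistinguishable.
\end{theorem}

\begin{theorem}\label{main2}
Every Boltzmann process is a strong solution of SDE \eqref{sde}. Suppose in addition that $\gamma=0$, or that $\gamma<1$ and $\beta$ is comparable to $\theta^{-1-\nu}1_{\{\theta\leq\pi/2\}}$. Then for every $f_0$ with finite second moment there is a weak solution $(f_t)$ starting from $f_0$ with the following property. For any given $(X_0,N)$ with $X_0$ of law $f_0$, SDE \eqref{sde} has exactly one solution, and it is a Boltzmann process.
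\end{theorem}

\begin{remark}
i) In Theorem \ref{main1} the law of $X_0$ is arbitrary.

ii) For $\gamma=0$ the weak solution $(f_t)$ is unique by \cite{TV}, so the nonlinear equation is strongly well-posed for all data of finite energy. The condition on $\beta$ in Theorem \ref{main2} is met by the usual symmetrized kernels of inverse power forces. It is needed only to quote weak existence.

iii) We do not treat $\nu\geq1$. In that range \eqref{sde} has to be compensated, and the function \eqref{phi} below is no longer strictly positive.
\end{remark}

The next result shows that neither {\bf (H$^f$)} nor the choice of the frame can be dispensed with.

\begin{theorem}\label{main3}
Let $\gamma=0$.

(i) If $f_t\equiv\delta_0$ and $X_0=(0,0,1)$, then pathwise uniqueness fails for \eqref{sde}.

(ii) Let $f_t\equiv\mathfrak M$ be the standard Gaussian law. For every $h\in(0,1)$ there is a bounded $h$-H\"older function $\omega$ on $\R^3$ such that, for the frame $\Gamma(w,\varphi+\omega(w))$, SDE \eqref{sde} has two different Boltzmann processes with the same $X_0$ and $N$.
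\end{theorem}

\section{Preliminaries}

We fix $\mu$ with $\max\{0,-\gamma,\nu-\frac12\}<\mu<\nu$. For $\lambda\in\C$, define
$$
\Phi(\lambda):=\frac12\int_0^\infty\log|1-r^2\lambda^2|\,\frac{\dif r}{r^{1+\nu}}.
$$
This function is even and homogeneous of degree $\nu$. For $\lambda\notin(-\infty,0]$ one has $\int_0^\infty\log(1+r\lambda)r^{-1-\nu}\dif r=\pi\lambda^\nu/(\nu\sin\pi\nu)$. Taking real parts, and limits at the endpoints, we get
\begin{align}\label{phi}
\Phi(\e^{i\alpha})=\frac{\pi\cos(\nu(\alpha-\pi/2))}{2\nu\sin(\nu\pi/2)},\qquad0\leq\alpha\leq\pi.
\end{align}
Hence $\Phi$ is $\nu$-H\"older continuous and, because $\nu<1$, comparable to $|\lambda|^\nu$.

\begin{lemma}\label{log}
For $\lambda,\lambda'\in\C$ with $|\lambda|,|\lambda'|\leq A$, put
$$
\Lambda_\pm(\theta):=\log|1\pm\lambda\sin\theta+\lambda'(1-\cos\theta)|.
$$
Then for all $\eta\in(0,1)$ and $\eps>0$,
\begin{align}
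\int_0^\pi|\Lambda_\pm(\theta)|\theta^{-1-\eta}\dif\theta&\leq C_\eta A^\eta,\label{log1}\\
\Big|\int_0^\pi\frac{\Lambda_+(\theta)+\Lambda_-(\theta)}2\beta(\theta)\dif\theta-\kappa\Phi(\lambda)\Big|&\leq\eps A^\nu+C_\eps A^\mu.\label{log2}
\end{align}
\end{lemma}

\begin{proof}
If $A\leq1/6$, then $|\Lambda_\pm(\theta)|\leq4A\theta$ and both bounds follow. Let $A>1/6$. With $y=\tan(\theta/2)$ we have
$$
\Lambda_\pm=\log|1\pm p_1y|+\log|1\pm p_2y|-\log(1+y^2),
$$
where $p_1+p_2=2\lambda$, $p_1p_2=1+2\lambda'$ and $|p_2|\leq|p_1|$. Thus $|p_1-2\lambda|=|p_2|\preceq A^{1/2}$ and $|p_1|\preceq A$. For $r=|p|y$,
\begin{align}\label{dom}
\big|\log|1+py|\big|\leq\log(1+r)+\big|\log|1-r|\big|.
\end{align}
The right side is integrable against $r^{-1-\eta}\dif r$ on $(0,\infty)$. Since $\theta^{-1-\eta}\dif\theta\preceq y^{-1-\eta}\dif y$, this proves \eqref{log1}.

Next, $\beta(\theta)\dif\theta=\kappa2^{-\nu}b(y)y^{-1-\nu}\dif y$, where $b$ is bounded and $b(0+)=1$. The terms with $p_2$ and $1+y^2$ contribute $O(A^{\nu/2})$ to the integral in \eqref{log2}. By \eqref{dom} and dominated convergence, the terms with $p_1$ contribute $\kappa2^{-\nu}\Phi(p_1)$, up to an error $\eps|p_1|^\nu+C_\eps$. Finally, $|2^{-\nu}\Phi(p_1)-\Phi(\lambda)|\preceq A^{\nu/2}$. Young's inequality gives \eqref{log2}.
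\end{proof}

Set $m(0)=M(0)=0$ and, for $w\neq0$,
$$
m(w):=\min_{|e|=1}\kappa|w|^\gamma\!\int_0^{2\pi}\!\Phi\Big(\frac{e\zeta(w,\varphi)}2\Big)\dif\varphi,\quad
M(w):=\max_{|e|=1}\kappa|w|^\gamma\!\int_0^{2\pi}\!\Phi\Big(\frac{e\zeta(w,\varphi)}2\Big)\dif\varphi,
$$
where $e\in\C$. Since $|w||\sin\varphi|\leq|\zeta|\leq|w|$, both functions are continuous and comparable to $|w|^{\gamma+\nu}$. If $\bar w=0$, then $\zeta(w,\cdot)$ runs uniformly through a circle, so that
\begin{align}\label{axis}
m(w)=M(w)\qquad\text{whenever }\bar w=0.
\end{align}
Put $n_t(x):=\int m(x-v)f_t(\dif v)$. As $0<\gamma+\nu<2$ and the energy is constant, $n$ is continuous in $(t,x)$. Under {\bf (H$^f$)} it is positive. Using compactness for bounded $x$ and the energy bound for large $x$, we obtain
\begin{align}\label{n}
c_T\<x\>^{\gamma+\nu}\leq n_t(x)\leq C\<x\>^{\gamma+\nu},\qquad t\leq T,\ x\in\R^3.
\end{align}

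For $\xi\in\C$ and $r>0$ we use the circular means
\begin{align*}
\ell_r(\xi)&:=\frac1{2\pi}\int_0^{2\pi}\log|\xi-r\e^{i\alpha}|\dif\alpha=\log(|\xi|\vee r),\\
\varpi_r(\xi)&:=\frac1{2\pi}\int_0^{2\pi}|\xi-r\e^{i\alpha}|^{-\nu}\dif\alpha.
\end{align*}
The function $\varpi_r(\xi)$ is comparable to $(|\xi|\vee r)^{-\nu}$, and tends to $|\xi|^{-\nu}\in(0,\infty]$ as $r\to0$. Since $\varpi_r(1)=1+O(r)$, and $\varpi_r(1)<1$ for $r>2$,
\begin{align}\label{c0}
C_0:=\int_0^\infty(\varpi_r(1)-1)^+\frac{\dif r}r<\infty.
\end{align}

A solution of \eqref{sde} is its initial value plus the absolutely convergent sum of its jumps. We therefore have the following form of It\^o's formula. Let $H(t,x)$ be uniformly Lipschitz in $x$ and absolutely continuous in $t$, with $\partial_tH$ Borel, locally bounded and continuous in $x$. Then
$$
H(t,X_t)-H(0,X_0)-\int_0^t(\partial_s+\sL_s)H(s,X_s)\dif s
$$
is a local martingale. Indeed, the pathwise chain rule is clear for finitely many jumps and passes to the limit. Optional stopping applies on stochastic intervals on which $(t,X_{t-})$ is bounded, since the compensator of the absolute jumps is bounded there. The same holds for a pair of solutions.

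Finally, we shall use three known results.

\begin{enumerate}
\item[(a)] (\cite{Ta} for $\gamma=0$; \cite[Proposition 5.1]{Fo}.) Under the additional assumption of Theorem \ref{main2}, for every $f_0$ with finite second moment there are a weak solution $(f_t)$ starting from $f_0$ and, on some filtered space, an associated Boltzmann process.
\item[(b)] (Yamada--Watanabe theorem, see \cite{Ku2}.) Pathwise uniqueness implies uniqueness in law and that every solution is strong. If a solution exists on some space, then one exists for any $(X_0,N)$ with the same law.
\item[(c)] (\cite[Theorem 2.3]{Ku1}.) Let $\sA g(x)=\int[g(x+j(x,e))-g(x)]\pi(\dif e)$ on $\R^d$, where $\pi$ is a $\sigma$-finite measure on a Polish space and $\int|j(x,e)|\pi(\dif e)$ is locally bounded. Suppose that $\sA g$ is bounded for each $g\in C_c^2$. Then every c\`adl\`ag solution of the martingale problem for $(\sA,C^2_c)$ has the law of a solution of $\dif X_t=\int j(X_{t-},e)N(\dif t,\dif e)$, where $N$ is Poisson with intensity $\dif t\,\pi(\dif e)$.
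\end{enumerate}

\section{Logarithmic estimates for the generators}

In this section we assume {\bf (H$^f$)} and fix $T>0$. Constants may depend on $T$, $\gamma$, $\beta$ and $(f_t)$.

\subsection{One particle}

We first show that collisions push a particle away from every vertical line. For $\xi\in\C$, let $\ell^\xi(x):=\log|\bar x-\xi|$.

\begin{lemma}\label{one}
Let $\eps\in(0,1)$, and let $K$ be a bounded Lipschitz function with $\inf K>0$. There is a constant $C$ such that for $t\leq T$ and $d:=|\bar x-\xi|>0$,
\begin{align}
|\sL_t\ell^\xi(x)|&\leq C\<x\>^{\gamma+\nu}d^{-\nu},\label{one1}\\
\sL_t\ell^\xi(x)&\geq(1-\eps)n_t(x)d^{-\nu}-C\<x\>^{\gamma+\nu},\label{one2}\\
\sL_t(K\ell^\xi)(x)&\geq(1-\eps)K(x)n_t(x)d^{-\nu}-C\<x\>^{\gamma+\nu}(1+\log^+d).\label{one3}
\end{align}
\end{lemma}

\begin{proof}
Let $w=x-v$ and $a=a(w,\theta,\varphi)$. By \eqref{frame}, the increment $\ell^\xi(x+a)-\ell^\xi(x)$ equals $\Lambda_+(\theta)$ with
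$$
\lambda=\frac{u(w)\zeta(w,\varphi)}{2(\bar x-\xi)},\qquad\lambda'=-\frac{\bar w}{2(\bar x-\xi)},\qquad A=\frac{|w|}d.
$$
So \eqref{one1} follows from \eqref{log1}. The shift $\varphi\mapsto\varphi+\pi$ turns $\Lambda_+$ into $\Lambda_-$. Hence \eqref{log2} gives
$$
|w|^\gamma\iint\Lambda_+\beta\,\dif\theta\,\dif\varphi\geq(1-\eps/2)m(w)d^{-\nu}-C|w|^{\gamma+\mu}d^{-\mu}.
$$
We integrate in $v$. Since $\gamma+\mu>0$, the last term contributes at most $C\<x\>^{\gamma+\nu}d^{-\mu}$. Young's inequality and \eqref{n} now yield \eqref{one2}.

For \eqref{one3}, write the increment of $K\ell^\xi$ as
$$
K(x)\Lambda_++\big(K(x+a)-K(x)\big)\Lambda_++\big(K(x+a)-K(x)\big)\log d.
$$
We have $|K(x+a)-K(x)|\preceq1\wedge(\theta|w|)\leq(\theta|w|)^{\nu-\mu}$. By \eqref{log1} with $\eta=\mu$, the second term contributes at most $C\<x\>^{\gamma+\nu}d^{-\mu}$ in absolute value. The third contributes at most
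$$
C\<x\>^{\gamma+\nu}|\log d|\preceq\<x\>^{\gamma+\nu}(d^{-\mu}+\log^+d).
$$
We conclude by Young's inequality as before.
\end{proof}

The proof bounds the integrals of the absolute values by a multiple of $\<x\>^{\gamma+\nu}(d^{-\nu}+1+\log^+d)$. We may therefore average over $\xi$ on a circle of radius $r$. This replaces the logarithm by $\ell_r$ and $d^{-\nu}$ by $\varpi_r$. As a first application, we show that $f_t$ does not concentrate near a vertical line below the scale $t^{1/\nu}$.

\begin{lemma}\label{anti}
There is a constant $C$ such that for all $t\in(0,T]$ and $\xi\in\C$,
$$
\int\log^+\frac{t^{1/\nu}}{|\bar y-\xi|}\,f_t(\dif y)\leq C.
$$
\end{lemma}

\begin{proof}
Let $r=t^{1/\nu}$, $0<\delta<r$ and $\psi(s):=\int(\ell_r-\ell_\delta)(\bar y-\xi)f_s(\dif y)$. By \eqref{bol}, \eqref{n}, \eqref{one1} and \eqref{one2}, for almost every $s\leq t$,
$$
\psi'(s)\leq Cr^{-\nu}-c\int\varpi_\delta(\bar y-\xi)f_s(\dif y).
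$$
Since $\e^{\nu(\ell_r-\ell_\delta)}\leq1+Cr^\nu\varpi_\delta$, Jensen's inequality gives $\psi'\leq t^{-1}(C-c\,\e^{\nu\psi})$. Therefore
$$
(\e^{-\nu\psi})'\geq\frac\nu t\big(c-C\e^{-\nu\psi}\big),\qquad\text{and so}\qquad\e^{-\nu\psi(t)}\geq\frac cC(1-\e^{-\nu C}).
$$
The constants do not depend on $t,\xi,\delta$. Letting $\delta\to0$ proves the lemma.
\end{proof}

\subsection{Two particles}

Let $X,X'$ solve \eqref{sde} with the same $N$. For $x,x',v\in\R^3$, write
$$
z=x-x',\quad w=x-v,\quad w'=x'-v,\quad a=a(w,\theta,\varphi),\quad a'=a(w',\theta,\varphi).
$$
The generator of $(X,X')$ acts on a function $U$ of $z$ by
\begin{align*}
\sA_tU(x,x'):=\int\Big[U\big(z+a1_{\{r\leq|w|^\gamma\}}-a'1_{\{r\leq|w'|^\gamma\}}\big)-U(z)\Big]\dif r\,\beta(\theta)\dif\theta\,\dif\varphi\,f_t(\dif v).
\end{align*}
We need a version of $\log(1+|z|/\delta)$ for which almost nothing is lost in the constant. For $J\geq1$ and $\delta\in(0,1)$, define the even function
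$$
U_\delta(z):=\frac1J\int_0^J\log\max\big\{|\bar z|,\ \e^s(|z_3|+\delta)\big\}\dif s-\log\delta.
$$
The maximum is $\e^J$-Lipschitz in $z$, and it is at least $\delta\vee\frac12(|z|+\delta)$. Hence $U_\delta(0)=J/2$, and
\begin{align}\label{U}
U_\delta(z)\geq\log^+\frac{|z|}{2\delta},\qquad U_\delta(z+y)-U_\delta(z)\leq\log\Big(1+\frac{2\e^J|y|}{\delta+|z|}\Big).
\end{align}
We also put
$$
G_\eps(t,x):=\int\frac{(1+\eps)M(x-v)+\eps}{\rho(x-v)^\nu}f_t(\dif v)\in[0,\infty].
$$

\begin{lemma}\label{two}
For all $\eps\in(0,1)$ and $R>0$ there are $J$ and $C$ such that for all $\delta\in(0,1)$, $t\leq T$ and $|x|,|x'|\leq R$,
\begin{align}
\sA_tU_\delta(x,x')&\leq C\delta^{-\nu},\label{two1}\\
\sA_tU_\delta(x,x')&\leq\tfrac12G_\eps(t,x)+\tfrac12G_\eps(t,x')+C.\label{two2}
\end{align}
\end{lemma}

\begin{proof}
Fix $J$ with $C_0/J\leq\eps/2$. Since $\int_0^\pi\log(1+A\theta)\beta(\theta)\dif\theta\preceq A^\nu$, estimate \eqref{two1} follows from \eqref{U}.

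To prove \eqref{two2} we fix $v$. We may assume that $z\neq0$ and that $\rho:=\rho(w)$ and $\rho':=\rho(w')$ are positive, for otherwise there is nothing to prove.

\emph{Jumps of only one particle.} By symmetry, suppose that $|w|^\gamma\geq|w'|^\gamma$. As $|\gamma|\leq1$, we have $|w|^\gamma-|w'|^\gamma\leq|w|^\gamma(1\wedge\frac{|z|}{|w|})$. By \eqref{U}, these jumps contribute at most
\begin{align}\label{single}
C|w|^\gamma\Big(1\wedge\frac{|z|}{|w|}\Big)\Big(\frac{|w|}{|z|}\Big)^\nu\leq C|w|^\gamma.
\end{align}

\emph{Common jumps.} These contribute $(|w|^\gamma\wedge|w'|^\gamma)Q$, where
$$
Q:=\iint\big[U_\delta(z+a-a')-U_\delta(z)\big]\beta(\theta)\dif\theta\,\dif\varphi.
$$
Write $u=u(w)$ and $u'=u(w')$. The identity $|\bar z|^2=(\rho-\rho')^2+\rho\rho'|u-u'|^2$ gives
\begin{align}\label{uu}
|u-u'|\leq|\bar z|(\rho\rho')^{-1/2}.
\end{align}
The functions $\zeta(\cdot,\varphi)$ and $\rho(\cdot)$ are $1$-Lipschitz. Therefore
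$$
a-a'=(\chi\sin\theta,0)+y,\qquad\chi:=\tfrac12(u-u')\zeta(w,\varphi),\qquad|y|\leq2\theta|z|.
$$
Accordingly $Q=Q_1+Q_2$, where $Q_1$ comes from the step from $z$ to $z+(\chi\sin\theta,0)$, and $Q_2$ from the subsequent step $y$. Put $\Xi:=|w|(\rho\rho')^{-1/2}$.

If $\bar z=0$, then $Q_1=0$. Otherwise, let $k$ be the law of $\e^{s+i\alpha}(|z_3|+\delta)$, with $(s,\alpha)$ uniform on $[0,J]\times[0,2\pi]$. By the formula for $\ell_r$ and by \eqref{c0},
\begin{align*}
U_\delta(z+(\chi\sin\theta,0))-U_\delta(z)&=\int\log\Big|1+\frac{\chi\sin\theta}{\bar z-\xi}\Big|k(\dif\xi),\\
\int|\bar z-\xi|^{-\nu}k(\dif\xi)&\leq(1+\eps/2)|\bar z|^{-\nu}.
\end{align*}
Apply Lemma \ref{log} with $\lambda=\chi/(\bar z-\xi)$, $\lambda'=0$ and $A=|u-u'||w|/|\bar z-\xi|$, noting that $\chi$ changes sign under $\varphi\mapsto\varphi+\pi$. With \eqref{uu} and Young's inequality, we get for every $\eps'>0$,
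$$
Q_1\leq(1+\eps/2)|w|^{-\gamma}M(w)(\rho\rho')^{-\nu/2}+\eps'\Xi^\nu+C_{\eps'}.
$$

For $Q_2$, let $b:=|\chi|/|z|\leq\Xi$. We have $|z+(\chi\sin\theta,0)|\geq|z||1-b\sin\theta|$. By \eqref{U}, the $\theta$-integral in $Q_2$ is at most
$$
\int_0^\pi\log\Big(1+\frac{C\theta}{|1-b\sin\theta|}\Big)\beta(\theta)\dif\theta\leq C+C\int_{\{|1-b\sin\theta|\leq1/2\}}\frac{\theta^{-1-\mu}\dif\theta}{|1-b\sin\theta|^{\nu-\mu}}.
$$
The last domain is empty unless $b\geq1/2$, and on it $\theta\geq1/(2b)$. The integral of $|1-b\sin\theta|^{\mu-\nu}$ over it is $O(1/b)$. To see this, take $\sin\theta$ as the variable: for $b\geq3$ the Jacobian is bounded, and for $b\leq3$ one uses $\nu-\mu<1/2$. Hence
$$
Q_2\leq C(1+\Xi^\mu)\leq\eps'\Xi^\nu+C_{\eps'}.
$$

Since $M(w)\geq c|w|^{\gamma+\nu}$, a small enough $\eps'$ gives
$$
Q\leq(1+\eps)|w|^{-\gamma}M(w)(\rho\rho')^{-\nu/2}+C.
$$
As $U_\delta$ is even, the same bound holds with $w'$ in place of $w$. A minimum of two numbers is at most their geometric mean, so
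\begin{align*}
(|w|^\gamma\wedge|w'|^\gamma)Q&\leq(1+\eps)\Big(\frac{M(w)}{\rho^\nu}\cdot\frac{M(w')}{\rho'^\nu}\Big)^{1/2}+C|w|^\gamma\\
&\leq\frac{1+\eps}2\Big(\frac{M(w)}{\rho^\nu}+\frac{M(w')}{\rho'^\nu}\Big)+C|w|^\gamma.
\end{align*}
Finally, $-\nu<\gamma\leq1$ implies $C|w|^\gamma\leq\frac\eps2\rho^{-\nu}+C'\<w\>$, and likewise for $w'$. Adding \eqref{single} and integrating in $v$ gives \eqref{two2}.
\end{proof}

\section{Proofs of the main results}

\subsection{Krylov's estimate}

The essential point of the next lemma is that $q<1$.

\begin{lemma}\label{kry}
Assume {\bf (H$^f$)}. Every $(t_0,v_0)\in\R_+\times\R^3$ has a bounded, relatively open neighborhood $O$ for which there are $q,\eps\in(0,1)$ and $C$ with the following property. Let $X$ solve \eqref{sde}, let $\tau$ be a stopping time, and set
$$
F:=\{\tau<\infty,\ (\tau,X_\tau)\in O\},\qquad\sigma:=\inf\{t\geq\tau:(t,X_t)\notin O\}.
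$$
Then for all $s\in(0,1)$,
$$
\E\Big[1_F\int_{(\tau+s)\wedge\sigma}^\sigma G_\eps(t,X_t)\dif t\Big]\leq\P(F)\Big(\frac q\nu\log\frac1s+C\Big).
$$
\end{lemma}

\begin{proof}
Let $T=t_0+1$ and $D:=\{y:\bar y=\bar v_0\}$. Consider the bounded continuous function
$$
K_0(y):=\frac{M(v_0-y)}{n_{t_0}(v_0)+n_{t_0}(y)}.
$$
By \eqref{axis} and \eqref{n},
\begin{align}\label{gap}
\int_DK_0\,\dif f_{t_0}\leq\frac{\int_Dm(v_0-y)f_{t_0}(\dif y)}{n_{t_0}(v_0)+c_T}\leq\frac{n_{t_0}(v_0)}{n_{t_0}(v_0)+c_T}<1.
\end{align}
Let $C_*$ be an upper bound for $(4M(x-y)+2)/n_t(y)$ over $t\leq T$, $|x-v_0|\leq1$ and $y\in\R^3$. By \eqref{gap}, we can choose a Lipschitz function $K>K_0$ which equals a constant not less than $C_*$ outside a large ball, and which still satisfies $\int_DK\dif f_{t_0}<1$.

We use continuity and compactness in that ball, and the choice of $C_*$ outside it. This gives $\eps\in(0,1/2)$ and a neighborhood $O\subset[0,T)\times\{|x-v_0|<1\}$ such that
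\begin{align}\label{weight}
(1-\eps)K(y)\big(n_t(x)+n_t(y)\big)\geq(1+\eps)M(x-y)+\eps,\qquad(t,x)\in O,\ y\in\R^3.
\end{align}
Next, choose $q,\eta\in(0,1)$ with $\int_{\{|\bar y-\bar v_0|\leq2\eta\}}K\dif f_{t_0}<q$. By the weak continuity of $f$, we may shrink $O$ so that
\begin{align}\label{tube}
\int_{\{|\bar y-\bar x|\leq\eta\}}K\,\dif f_t\leq q,\qquad(t,x)\in O.
\end{align}

For $\delta\in(0,1)$, define
$$
H_\delta(t,x):=\int K(y)\ell_\delta(\bar x-\bar y)f_t(\dif y).
$$
Clearly $H_\delta(t,x)\leq C\<x\>$. For $d,t>0$,
$$
-\log d\leq\log\frac1\eta+1_{\{d\leq\eta\}}\frac1\nu\log^+\frac1t+\log^+\frac{t^{1/\nu}}d.
$$
Thus \eqref{tube} and Lemma \ref{anti} give
\begin{align}\label{low}
-H_\delta(t,x)\leq\frac q\nu\log^+\frac1t+C,\qquad(t,x)\in O,\ t>0.
\end{align}

The function $y\mapsto K(y)\ell_\delta(\bar x-\bar y)$ is Lipschitz, locally uniformly in $x$. So $\partial_tH_\delta$ is given by \eqref{bol}, and It\^o's formula applies to $H_\delta$. We use the averaged forms of \eqref{one2} in the variable $x$ and of \eqref{one3} in the variable $y$. For $(t,x)\in O$ the error terms are $O(\<y\>^2)$, and hence
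$$
(\partial_t+\sL_t)H_\delta(t,x)\geq(1-\eps)\int K(y)\big(n_t(x)+n_t(y)\big)\varpi_\delta(\bar x-\bar y)f_t(\dif y)-C.
$$
None of these constants depends on $\delta$.

Apply It\^o's formula between $\tau+s$ and $\sigma$ on $F':=F\cap\{\tau+s<\sigma\}$. On this interval the sum of the absolute jumps of $X$ has a bounded compensator, so $\E[1_{F'}\<X_\sigma\>]\leq C\P(F)$. By \eqref{weight} and \eqref{low},
\begin{align*}
\E\Big[1_{F'}\int_{\tau+s}^\sigma\!\int\big((1+\eps)M(X_t-y)+\eps\big)&\varpi_\delta(\bar X_t-\bar y)f_t(\dif y)\dif t\Big]\\
&\leq\P(F)\Big(\frac q\nu\log\frac1s+C\Big).
\end{align*}
Let $\delta\to0$ and use Fatou's lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $X,X'$ be two such solutions. Put $Z:=X-X'$ and $\tau:=\inf\{t:Z_t\neq0\}$. The integrands in the two equations agree up to and including time $\tau$, so $Z_\tau=0$ on $\{\tau<\infty\}$. Countably many of the neighborhoods $O$ in Lemma \ref{kry} cover $\R_+\times\R^3$. It is therefore enough to fix one of them and show that $F=\{\tau<\infty,(\tau,X_\tau)\in O\}$ is a null set.

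Let $q,\eps$ be as in Lemma \ref{kry}, and let $\sigma,\sigma'$ be the exit times defined there for $X,X'$. Choose $J$ according to Lemma \ref{two}. For $\eta>0$, set
$$
S:=\sigma\wedge\sigma'\wedge\inf\{t\geq\tau:|Z_t|>\eta\}.
$$
We apply It\^o's formula to $U_\delta(Z_t)$ on $[\tau,S]$. With $s:=\delta^\nu$, we use \eqref{two1} before time $\tau+s$, and \eqref{two2} afterwards. Lemma \ref{kry}, applied to $X$ and to $X'$, gives
$$
\E\big[1_FU_\delta(Z_S)\big]\leq\P(F)\Big(\frac J2+Cs\delta^{-\nu}+\frac q\nu\log\frac1s+C\Big)\leq\P(F)\Big(q\log\frac1\delta+C\Big).
$$
By \eqref{U}, the left side is at least $\P(F\cap\{|Z_S|\geq\eta\})\log^+\frac\eta{2\delta}$. Dividing by $\log(1/\delta)$ and letting $\delta\to0$, we obtain
$$
\P\Big(F\cap\Big\{\sup_{\tau\leq t<\sigma\wedge\sigma'}|Z_t|>\eta\Big\}\Big)\leq q\,\P(F).
$$
On $F$ we have $\sigma\wedge\sigma'>\tau$ by right continuity, so the supremum is positive by the definition of $\tau$. Letting $\eta\to0$ gives $\P(F)\leq q\,\P(F)$. Since $q<1$, it follows that $\P(F)=0$.
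\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $f_0=\delta_{v_0}$, then $f_t\equiv\delta_{v_0}$. As $|w+a(w,\theta,\varphi)|=|w|\cos(\theta/2)$, the process $|X_t-v_0|$ is non-increasing. So the only solution starting from $v_0$ is constant. For every other $f_0$, pathwise uniqueness holds by Theorem \ref{main1}. The assertions now follow from facts (a) and (b) of Section 3.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

In both examples we obtain solutions by the following standard argument, applied to one particle in (i) and to a pair with common noise in (ii). After deleting the angles $\theta<1/n$, the jump rate is finite and the equation is solved jump by jump. Since $|a|\leq\theta|w|/2$, Gronwall's lemma bounds the first moments of the running suprema uniformly in $n$, and Aldous' criterion gives tightness. For each test function in $C_c^2$, the generators are uniformly bounded and converge locally uniformly. The limit is continuous: in (i) because $\sL_t$ does not depend on the frame, and in (ii) because the frame is continuous off the vertical axis and $\mathfrak M$ charges no line. Every limit point thus solves the martingale problem, and fact (c) turns it into a solution of the SDE.

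\begin{proof}[Proof of Theorem \ref{main3} (i)]
Let $X$ be a solution. As above, $|X_t|$ is non-increasing. Put $\sigma_j:=\inf\{t:|X_t|<1/j\}$. For $1/j\leq|x|\leq1$ we have $n_t(x)=m(x)\geq c_j$, so the proof of \eqref{one2} applies there. It shows that $\sL_t$ maps $x\mapsto\ell_\delta(\bar x)$ to a function bounded below by $c_j\varpi_\delta(\bar x)-C_j$ on this set. By It\^o's formula,
$$
c_j\delta^{-\nu}\,\E\int_0^{t\wedge\sigma_j}1_{\{\bar X_s=0\}}\dif s\leq\log\frac1\delta+C_jt.
$$
Let $\delta\to0$ and then $j\to\infty$. We find that $X$ spends no time in $\{\bar x=0,\ x\neq0\}$.

Let $\mathcal Rw:=(-\bar w,w_3)$. Outside that set, $a(\mathcal Rw,\theta,\varphi)=\mathcal Ra(w,\theta,\varphi)$. Hence $\mathcal RX$ solves \eqref{sde} with the same $X_0$ and $N$. It differs from $X$, because $\bar X_t\neq0$ for almost every small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (ii)]
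Take the Weierstrass function
$$
\omega(w):=\eps_0\sum_{j=1}^3\sum_{n\geq0}2^{-hn}\cos(2^nw_j),
$$
with $\eps_0>0$ so small that $|\omega|\leq1$. It is $h$-H\"older continuous. Let $B$ be a coordinate cube of side $2\pi$, and let $|z|\leq1$. By orthogonality,
$$
\int_B|\omega(w)-\omega(w-z)|^2\dif w=c\sum_{j,n}2^{-2hn}\sin^2(2^{n-1}z_j)\geq c|z|^{2h}.
$$
Together with the H\"older bound, this gives $\int_B|\omega(w)-\omega(w-z)|^\nu\dif w\geq c|z|^{h\nu}$.

In the notation of Subsection 4.2, put
$$
\Delta:=\Gamma(w,\varphi+\omega(w))-\Gamma(w',\varphi+\omega(w')).
$$
If $\rho(w)\geq1$, then $|u(w)-u(w')|\leq2|z|$, and \eqref{frame} yields
$$
|\Delta|\geq|w|\big(c|\omega(w)-\omega(w')|-C|z|\big)^+\geq\big(c|\omega(w)-\omega(w')|-C|z|\big)^+.
$$
Fix two cubes of side $2\pi$, one in $\{v_1\geq1\}$ and one in $\{v_1\leq-1\}$. For every $x$, we have $\rho(x-v)\geq1$ on one of them. Consequently,
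$$
\iint|\Delta|^\nu\dif\varphi\,\mathfrak M(\dif v)\geq c|z|^{h\nu}-C|z|^\nu,\qquad|z|\leq1.
$$

The difference $z$ jumps by $\frac12\Delta\sin\theta-\frac12(1-\cos\theta)z$, and $\Delta$ changes sign under $\varphi\mapsto\varphi+\pi$. Identify a plane containing $z$ and $\Delta$ with $\C$. We apply Lemma \ref{log} with $|\lambda|=|\Delta|/(2|z|)$, $\lambda'=-1/2$ and $A=|\lambda|+1$. Since $\Phi(\lambda)\geq c|\lambda|^\nu$, the generator $\sA$ of the pair satisfies
\begin{align}\label{sep}
\sA\log|z|\geq c|z|^{-\alpha}-C,\qquad z\neq0,\quad\alpha:=(1-h)\nu.
\end{align}
By \eqref{log1}, the corresponding integral of absolute values is at most $C+C(\<x\>+\<x'\>)^\nu|z|^{-\nu}$.

Let $(X,X')$ be a pair constructed as above, with $X_0$ of law $\mathfrak M$ and $Z_0=X_0-X_0'=z_0$, where $0<|z_0|\leq1$. Each $X_t$ has law $\mathfrak M$, since the truncated dynamics preserve $\mathfrak M$. Moreover, $\E\sup_{t\leq1}|Z_t|\leq C$ uniformly in $z_0$.

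Stop at the first time when $|Z_t|\leq\delta$. By \eqref{sep}, this happens by time $1$ with probability at most $(C+\log\frac1{|z_0|})/\log\frac1\delta$. We may therefore remove the stopping by Fatou's lemma, and find that $\psi(t):=\E\log|Z_t|$ is finite on $[0,1]$. The same argument started at time $s$, together with Jensen's inequality, gives
$$
\psi(t)-\psi(s)\geq\int_s^t\big(c\,\e^{-\alpha\psi(r)}-C\big)\dif r,\qquad0\leq s\leq t\leq1.
$$
So $\e^{\alpha(\psi(t)+Ct)}$ is non-decreasing, with derivative at least $c\alpha$ almost everywhere. It follows that $\psi(1)\geq-C$, and thus
\begin{align}\label{apart}
\P(|Z_1|<\delta)\leq\frac C{\log(1/\delta)},\qquad\delta\in(0,1),
\end{align}
with $C$ independent of $z_0$.

Now let $z_0\to0$. The compactness argument above and fact (c) give two solutions $X,X'$ with the same $N$ and with $X_0=X_0'$. The limit has no fixed time of discontinuity. Hence $X_t$ has law $\mathfrak M$ for all $t$, and $X_1\neq X_1'$ almost surely by \eqref{apart}.

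Finally, $X$ and $X'$ solve the martingale problem for $\sL_t$, which does not depend on the frame. By fact (c) for the polar frame, Theorem \ref{main1} and fact (b), they have the same law. So both are Boltzmann processes.
\end{proof}

\end{document}
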